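\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A SHORT PROOF OF A FOURIER RESTRICTION THEOREM FOR SURFACES OF FINITE TYPE}

\begin{abstract}
Buschenhenke, M\"uller and Vargas proved $L^s\to L^p$ Fourier extension
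estimates, in the range $p>10/3$, for a class of surfaces modelled on the graph
of $\xi_1^{m_1}+\xi_2^{m_2}$. We give a short, self-contained proof of their
theorem, including the Lorentz space estimates on the critical line. No linear
or bilinear restriction theorem is assumed. The bilinear estimate that we need
follows from a $TT^*$ bound for separated sets of times, the spectral theorem,
and one recursive inequality. The argument needs no pigeonholing and no
$\e$-removal. It uses only two derivatives of the surface, so the original
hypotheses on higher derivatives can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a hypersurface $S\subset\R^n$ with surface measure $d\sigma_S$, Stein's
restriction problem is to decide for which exponents one has
\[
 \|\widehat F\|_{L^{s'}(S,d\sigma_S)}\le C\|F\|_{L^{p'}(\R^n)},
 \qquad F\in\mathcal S(\R^n).
\]
For positively curved surfaces in $\R^3$, the Stein--Tomas theorem covers
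$p\ge4$. The range $p>10/3$ was reached by the bilinear method of Tao, Vargas
and Vega \cite{TVV}, once Tao \cite{T03}, building on Wolff's work on the cone
\cite{W01}, had proved the sharp bilinear estimate. Other methods have since
gone further, and the diagonal estimate for all $p>3$ has recently been
announced for smooth compact surfaces of positive curvature \cite{O26}.

When the curvature degenerates, one must also know how the constants depend on
the size and shape of pieces of the surface. Buschenhenke, M\"uller and Vargas
\cite{BMV} worked this out for a model class of surfaces of finite type,
improving on results of Ferreyra and Urciuolo \cite{FU}. Their proof consists of
a quantitative version of the Wolff--Tao argument for pairs of pieces of
different sizes and curvatures, a quantitative $\e$-removal lemma, and an
intricate summation.

Schwend and Stovall \cite{SS} later found a simpler route for the graphs of
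$\sum_i|\xi_i|^{m_i}$, in all dimensions, through linear estimates above
rectangles. Their argument takes as its input the multi-scale bilinear theorem
of Candy \cite{C19}, whose proof uses the wave tables of \cite{T01}. Jin
\cite{J26} has adapted that route to the hyperbolic case by means of polynomial
partitioning, and remarks that this also extends the results of \cite{SS} to
$p>13/4$.

In this article we prove the theorem of \cite{BMV} from scratch, bilinear
estimate included. The only tools taken for granted are Plancherel's theorem,
Schur's test, the spectral theorem and standard interpolation.

\subsection{The theorem in the adjoint setting}

Let $Q=\,]0,1[\,\times\,]0,1[$, let $m_1,m_2\ge2$ be real numbers, and let
$\Gamma$ be the graph over $Q$ of
\begin{equation}\label{model}
 \phi(\xi)=\psi_1(\xi_1)+\psi_2(\xi_2),\qquad\text{where }
 \psi_i\in C^2(]0,1[),\quad \psi_i''(\xi_i)\sim\xi_i^{m_i-2}.
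\end{equation}
We put $1/h=1/m_1+1/m_2$, $\bar m=\max\{m_1,m_2\}$, and
\[
 \mathcal R^*f(z)=\int_\Gamma f(\zeta)e^{-iz\cdot\zeta}\,d\sigma_\Gamma(\zeta),
 \qquad z\in\R^3.
\]

\begin{theorem}\label{main}
Let $1\le s\le\infty$ and $p<\infty$ satisfy
\begin{equation}\label{hyp}
 p>\max\Big\{\frac{10}3,h+1\Big\},\qquad \frac1{s'}\ge\frac{h+1}p,\qquad
 \frac1s+\frac{2\bar m+1}p<\frac{\bar m+2}2 .
\end{equation}
Then $\mathcal R^*:L^{s,\rho}(\Gamma,d\sigma_\Gamma)\to L^{p,\rho}(\R^3)$ is
bounded for all $1\le\rho\le\infty$. Moreover,
$\mathcal R^*:L^s(\Gamma,d\sigma_\Gamma)\to L^p(\R^3)$ is bounded whenever
$s\le p$ or $1/s'>(h+1)/p$.
\end{theorem}

\begin{remarks}
(i) This is the main theorem of \cite{BMV}. There the $\psi_i$ are also assumed
to be smooth, with $|\psi_i^{(k)}(\xi_i)|\lesssim\xi_i^{m_i-k}$ for $k\ge3$. We
shall not need this.

(ii) The line $1/s'=(h+1)/p$ is called the \emph{critical line}. For the
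necessity of the conditions other than $p>10/3$, see the introduction of
\cite{BMV}. The $L^s\to L^\infty$ bounds are trivial.
\end{remarks}

\subsection{Reduction to Lebesgue measure}

We write $z=(x,t)\in\R^2\times\R$ and call $t$ the time. Let
$e(u)=e^{2\pi iu}$, $\widehat F(\Xi)=\int F(z)e(-z\cdot\Xi)\,dz$, and
\begin{equation}\label{defE}
 \Phi(\xi)=(\xi,\phi(\xi)),\qquad Ef(z)=\int f(\xi)\,e(z\cdot\Phi(\xi))\,d\xi .
\end{equation}
By \eqref{model}, $\nabla\phi$ is bounded on $Q$, so $d\sigma_\Gamma$ is
comparable to $d\xi$. It is therefore enough to prove Theorem \ref{main} for $E$
acting on functions on $Q$.

\subsection{The strategy of the proof}

The heart of the matter is a bilinear estimate for $Ef\,Eg$, where $f$ and $g$
live on separated rectangles of arbitrary eccentricity. Freeze $g$, and consider
the two operators which send $f$ to the restrictions of $Ef\,Eg$ to two sets of
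times at distance $N$. We show that they are almost orthogonal on $L^2$. The
spectral theorem then splits $f$ into two \emph{exactly} orthogonal parts, each
of which contributes only $O(N^{-1/4})$ on one of the two sets. We do the same
for $g$. Since no energy is lost, this gives the recursion \eqref{recursion},
and the global bilinear estimate follows directly from it. This is done in
Section \ref{bilinear}.

In Section \ref{scaling} we rescale, and write the constant as a product of one
factor for each variable, with a free parameter. The sums in Section
\ref{linear} then become geometric series, and the hypotheses \eqref{hyp} allow
us to choose the parameter so that they converge.

Several ideas are borrowed. Induction on scales is due to Wolff \cite{W01}.
Sharing out the energy of a wave among regions separated by a margin is the idea
behind Tao's wave tables \cite{T01}; see also \cite{Be17}, and \cite{LV08,C19}
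for mixed norms. Lemma \ref{geometry} is a form of the geometric observation of
\cite{T03}, versions of which appear in \cite{L06,BMV}. Our rescaling is
essentially that of \cite{BMV}. The Whitney decomposition and the orthogonality
inequality \eqref{orth} come from \cite{TVV}, and their product form from
\cite{L06,V05}. As in \cite{SS}, we localize the curvature before passing to
bilinear expressions. On the critical line we use a two-parameter form of
Bourgain's summation trick \cite{Bo85}. What appears to be new is the use of
Proposition \ref{almost} and the spectral theorem in place of wave tables and
the combinatorics of tubes, together with the resulting short induction and the
arrangement of the final summation.

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the exponents and
on the constants in the hypotheses on $\psi_i''$. We write $A\sim B$ if
$A\lesssim B\lesssim A$.

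\section{Bilinear theory}\label{bilinear}

\subsection{The estimate for normalized surfaces}

In this section we replace \eqref{model} by the following conditions, and define
$\Phi$ and $E$ by \eqref{defE}.

\medskip
\noindent\textsc{General Assumptions:} Let $L_1=1$ and $L_2=L\ge1$. Let
$\phi(\xi)=\psi_1(\xi_1)+\psi_2(\xi_2)$, where $\psi_i:\R\to\R$ has a Lipschitz
derivative, $\psi_i'(0)=0$, and $\psi_i''\sim1/L_i$ almost everywhere.
\medskip

Put $V=[1,14]\times[L,14L]$ and $U=-V$. Then
\begin{equation}\label{signs}
 \partial_i\phi\sim1\ \text{ on }V,\qquad -\partial_i\phi\sim1\ \text{ on }U,
 \qquad i=1,2.
\end{equation}
Fix $b\in C_0^\infty(]2,13[)$ with $0\le b\le1$ and $b=1$ on $[3,12]$, and let
\[
 b_V(\xi)=b(\xi_1)b(\xi_2/L),\qquad b_U(\xi)=b_V(-\xi),\qquad
 \B(f,g)=E(b_Uf)\,E(b_Vg).
\]
The reflection $\xi\mapsto-\xi$ preserves the assumptions, so the two arguments
of $\B$ play symmetric roles. All constants below are independent of $L$.

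\begin{theorem}\label{bilin}
If $5/3<q\le2$, then $\|\B(f,g)\|_{L^q(\R^3)}\lesssim\|f\|_2\|g\|_2$.
\end{theorem}

\subsection{Waves with small frequency support}

Given $R\ge1$, we put
\[
 \delta=R^{-1/2},\qquad w(x)=\delta^2(1+\delta|x_1|)^{-2}(1+\delta|x_2|)^{-2}.
\]
Note that $\|w\|_1\sim1$. The following standard lemma says that, up to time
$2R$, a wave with frequencies in a $\delta$-square essentially moves by
translation.

\begin{lemma}\label{transport}
Let $\alpha\in\R^2$.
\begin{enumerate}
\item Let $a(\xi)=\prod_i a_i((\xi_i-\alpha_i)/\delta)$, where
$\supp a_i\subset[-2,2]$ and $\|a_i\|_{C^2}\lesssim1$. Then
$|Ea(x,t)|\lesssim w(x+t\nabla\phi(\alpha))$ for $|t|\le2R$.
\item Let $G\in L^2$ be supported in $\alpha+[-\delta,\delta]^2$. Then there is
a function $W$ on $\R^2$ with $\|W\|_2\lesssim\|G\|_2$ and
$|EG(x,t)|\le W(x+t\nabla\phi(\alpha))$ for $|t|\le2R$.
\end{enumerate}
\end{lemma}

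\begin{proof}
(i) We have
\[
 |Ea(x,t)|=\prod_{i=1,2}\delta\,\Big|\int
 e\big(\delta(x_i+t\psi_i'(\alpha_i))\eta\big)\,e(r_i(\eta))a_i(\eta)\,d\eta\Big|,
\]
where $r_i(\eta)=t\psi_i(\alpha_i+\delta\eta)-t\delta\eta\psi_i'(\alpha_i)$.
Since $r_i'(0)=0$ and $|r_i''|\lesssim|t|\delta^2\le2$, the function $e(r_i)a_i$
has two bounded derivatives. Now integrate by parts twice.

(ii) Choose $a$ as in (i) with $aG=G$. Then
$EG(\cdot,t)=Ea(\cdot,t)*EG(\cdot,0)$, so we may take $W=Cw*|EG(\cdot,0)|$.
\end{proof}

\subsection{The geometric lemma}

Fix $Z\in\R^3$ and a constant $C_0$. Let $\T$ be the set of triples
$(\alpha,\beta,\gamma)$ of points of $\delta\Z^2$ such that $\alpha\in U$,
$\beta,\gamma\in V$ and
\begin{equation}\label{resonant}
 |\Phi(\alpha)+\Phi(\beta)+\Phi(\gamma)-Z|\le C_0\delta .
\end{equation}

\begin{lemma}\label{geometry}
Uniformly in $Z$, $\beta$ and $y\in\R^2$,
\[
 \sum_{\alpha,\gamma:\,(\alpha,\beta,\gamma)\in\T}\ \int_{|t|\ge R/2}
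 w\big(y-t(\nabla\phi(\beta)-\nabla\phi(\alpha))\big)\,dt\lesssim_{C_0}\delta .
\]
\end{lemma}

\begin{proof}
Put $n_i(\alpha)=\psi_i'(\beta_i)-\psi_i'(\alpha_i)\sim1$ and
$\lambda(\alpha)=n_1(\alpha)/n_2(\alpha)$. We claim that any interval of length
$\delta$ contains the slope $\lambda(\alpha)$ for only $O(1)$ of the pairs
$(\alpha,\gamma)$ in the sum.

Take two such pairs $(\alpha,\gamma)$ and $(\tilde\alpha,\tilde\gamma)$, and let
$\Delta=\tilde\alpha-\alpha$. The first two coordinates of \eqref{resonant} give
$\tilde\gamma-\gamma=-\Delta+O(\delta)$. The third coordinate and the mean value
theorem then give
\[
 (\nabla\phi(\omega)-\nabla\phi(\xi))\cdot\Delta=O(\delta)
 \qquad\text{for some }\xi\in U,\ \omega\in V.
\]
Suppose that $|\Delta|\ge C\delta$ with $C$ large. By \eqref{signs}, $\Delta_1$
and $\Delta_2$ have opposite signs and comparable sizes. Interchanging the pairs
if necessary, we may assume $\Delta_1<0<\Delta_2$. Since $\psi_1''\sim1$ and
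$\psi_2''\ge0$,
\[
 n_1(\tilde\alpha)-n_1(\alpha)\gtrsim|\Delta|,\qquad
 n_2(\tilde\alpha)\le n_2(\alpha),
\]
and so $\lambda(\tilde\alpha)-\lambda(\alpha)\gtrsim|\Delta|$. Thus
$|\lambda(\tilde\alpha)-\lambda(\alpha)|\le\delta$ forces
$|\tilde\alpha-\alpha|+|\tilde\gamma-\gamma|\lesssim\delta$, which proves the
claim.

Substitute $u=\delta t\,n_2(\alpha)$ in each integral. As $\delta R=1/\delta$,
the sum is at most a constant times
\[
 \delta\int_{|u|\ge c/\delta}(1+|\delta y_2-u|)^{-2}
 \sum_{\alpha,\gamma}(1+|\delta y_1-u\lambda(\alpha)|)^{-2}\,du,
\]
with $c\sim1$. By the claim, for $|u|\ge c/\delta$ each unit interval contains
$O(1)$ of the numbers $u\lambda(\alpha)$. Hence the inner sum is $O(1)$, and the
lemma follows.
\end{proof}

\subsection{Almost orthogonality of separated times}

Fix $\chi_1\in C_0^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$. For
$R=2,4,8,\dots$ let $\chi_R(t)=\chi_1(t/R)-\chi_1(2t/R)$, which is supported
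where $R/2\le|t|\le2R$. Then $\sum_{R\ge1}\chi_R=1$ and
$|\widehat{\chi_R}(u)|\lesssim R(1+R|u|)^{-2}$. The function
$\chi_R(t)E(b_U^2)(x,t)$ is the inverse Fourier transform of
\[
 M_R(\xi,\xi_3)=b_U(\xi)^2\,\widehat{\chi_R}(\xi_3-\phi(\xi))\in L^1(\R^3).
\]

\begin{lemma}\label{kernel}
Let $G,G'\in L^2(\R^2)$ vanish outside $\supp b_V$. For all $Z\in\R^3$ and all
dyadic $R\ge1$,
\[
 \Big|\iint M_R\big(Z-\Phi(\omega)-\Phi(\omega')\big)G(\omega)G'(\omega')\,
 d\omega\,d\omega'\Big|\lesssim R^{-1/2}\|G\|_2\|G'\|_2 .
\]
\end{lemma}

\begin{proof}
Normalize $\|G\|_2=\|G'\|_2=1$. The kernel equals
$b_U(\xi)^2\widehat{\chi_R}(H)$, where
\[
 \xi=(Z_1,Z_2)-\omega-\omega',\qquad H=Z_3-\phi(\xi)-\phi(\omega)-\phi(\omega').
\]
For fixed $\omega$ and $\omega_1'\in[1,14]$, the $\omega_2'$ with $\omega'\in V$
and $\xi\in U$ form an interval, on which $-\partial H/\partial\omega_2'\sim1$
by \eqref{signs}. The same holds with $\omega$ and $\omega'$ interchanged. So
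Schur's test gives, for every $u_0\ge0$,
\begin{equation}\label{schur}
 \iint_{|H|\ge u_0}b_U(\xi)^2\,|\widehat{\chi_R}(H)G(\omega)G'(\omega')|\,
 d\omega\,d\omega'
 \lesssim\int_{|u|\ge u_0}|\widehat{\chi_R}(u)|\,du\lesssim\frac1{1+Ru_0}.
\end{equation}
Taking $u_0=0$ settles the case $R=1$.

Let $R\ge2$. Choose a smooth $\zeta\ge0$ supported in $[-1,1]$ whose integer
translates sum to $1$, and put
$\zeta_\alpha(\xi)=\prod_i\zeta((\xi_i-\alpha_i)/\delta)$ for
$\alpha\in\delta\Z^2$. Inserting the factor
$\zeta_\alpha(\xi)\zeta_\beta(\omega)\zeta_\gamma(\omega')$ splits our integral
into terms $\Lambda_{\alpha\beta\gamma}$. Since $\delta\le1$, only $\alpha\in U$
and $\beta,\gamma\in V$ occur. On the support of the integrand,
\[
 Z-\Phi(\alpha)-\Phi(\beta)-\Phi(\gamma)=(0,0,H)+O(\delta).
\]
We can therefore fix $C_0$ so that $|H|\ge\delta$ there whenever
$(\alpha,\beta,\gamma)\notin\T$. By \eqref{schur}, these triples contribute
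$O(1/(R\delta))=O(\delta)$ in total.

For the triples in $\T$ we return to physical space. By Fourier inversion and
Lemma \ref{transport},
\begin{align*}
 |\Lambda_{\alpha\beta\gamma}|
 &=\Big|\int_{\R^3}\chi_R(t)\,E(b_U^2\zeta_\alpha)(z)\,E(G\zeta_\beta)(z)\,
 E(G'\zeta_\gamma)(z)\,e(-z\cdot Z)\,dz\Big|\\
 &\lesssim\int_{|t|\ge R/2}\int_{\R^2}w(x+t\nabla\phi(\alpha))
 \Big[W_\beta(x+t\nabla\phi(\beta))^2+W'_\gamma(x+t\nabla\phi(\gamma))^2\Big]
 \,dx\,dt,
\end{align*}
where $\|W_\beta\|_2\lesssim\|G\zeta_\beta\|_2$ and
$\|W_\gamma'\|_2\lesssim\|G'\zeta_\gamma\|_2$. In the term containing $W_\beta$,
substitute $y=x+t\nabla\phi(\beta)$ and sum over $\T$. By Lemma \ref{geometry},
the result is $\lesssim\delta\sum_\beta\|W_\beta\|_2^2\lesssim\delta$. The other
term is treated in the same way, because $\T$ is symmetric in $\beta$ and
$\gamma$.
\end{proof}

For $g\in L^2(\R^2)$ and a measurable set of times $S\subset\R$, define
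\[
 T_{g,S}f(x,t)=\one_S(t)\,\B(f,g)(x,t).
\]

\begin{proposition}\label{almost}
We have
\begin{equation}\label{L2}
 \|\B(f,g)\|_{L^2(\R^3)}\lesssim\|f\|_2\|g\|_2,
\end{equation}
and the operators $T_{g,S}:L^2(\R^2)\to L^2(\R^3)$ satisfy
\begin{equation}\label{TT}
 \|T_{g',S'}T_{g,S}^*\|\lesssim(1+\dist(S,S'))^{-1/2}\|g\|_2\|g'\|_2 .
\end{equation}
The same is true if the first argument of $\B$ is frozen instead of the second.
\end{proposition}

\begin{proof}
Let $F,F'\in L^2(\R^3)$ have compact support and vanish for $t\notin S$ and
$t\notin S'$, respectively. Put $g_V=b_Vg$ and $F_g=F\,\overline{Eg_V}$, and
define $g_V'$ and $F'_{g'}$ likewise. Then
$\langle T_{g,S}f,F\rangle=\langle f,b_U\cdot(\widehat{F_g}\circ\Phi)\rangle$.
It suffices to show that
\[
 I=\int b_U(\xi)^2\,\widehat{F_g}(\Phi(\xi))\,
 \overline{\widehat{F'_{g'}}(\Phi(\xi))}\,d\xi
 =\iint F_g(z)\,\overline{F'_{g'}(z')}\,E(b_U^2)(z'-z)\,dz\,dz'
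\]
is bounded by $\|F\|_2\|F'\|_2$ times the right-hand side of \eqref{TT}. Indeed,
the case $S=S'=\R$, $g=g'$, $F=F'$ then gives \eqref{L2} by duality, and in
general $I=\langle T_{g,S}^*F,T_{g',S'}^*F'\rangle$.

Insert $1=\sum_R\chi_R(t'-t)$. This writes $I$ as a finite sum of terms $I_R$
with $2R\ge\dist(S,S')$, where
\[
 I_R=\int_{\R^3}M_R(\Xi)\,\widehat{F_g}(\Xi)\,
 \overline{\widehat{F'_{g'}}(\Xi)}\,d\Xi,\qquad
 \widehat{F_g}(\Xi)=\int\widehat F(\Xi+\Phi(\omega))\,
 \overline{g_V(\omega)}\,d\omega .
\]
Expand $\widehat{F'_{g'}}$ in the same way with the variable $\omega'$, and
substitute $Z=\Xi+\Phi(\omega)+\Phi(\omega')$. All integrals converge
absolutely, and we get
\[
 I_R=\int_{\R^3}\iint M_R\big(Z-\Phi(\omega)-\Phi(\omega')\big)\,
 G_Z(\omega)\,G_Z'(\omega')\,d\omega\,d\omega'\,dZ,
\]
with
\[
 G_Z(\omega)=\overline{\widehat{F'}(Z-\Phi(\omega))\,g_V(\omega)},\qquad
 G_Z'(\omega')=\widehat F(Z-\Phi(\omega'))\,g_V'(\omega').
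\]
Notice that $g$ is now paired with $F'$, and $g'$ with $F$. By Plancherel's
theorem,
\[
 \int\|G_Z\|_2^2\,dZ\le\|F'\|_2^2\|g\|_2^2,\qquad
 \int\|G_Z'\|_2^2\,dZ\le\|F\|_2^2\|g'\|_2^2 .
\]
Lemma \ref{kernel} and the Cauchy--Schwarz inequality in $Z$ therefore give
\[
 |I_R|\lesssim R^{-1/2}\|F\|_2\|F'\|_2\|g\|_2\|g'\|_2,
\]
and it remains to sum in $R$. The last assertion follows by symmetry.
\end{proof}

\subsection{Splitting the energy. Induction on scales}

\begin{lemma}\label{split}
Let $T_-,T_+$ be bounded operators from one Hilbert space to another, with
$\|T_-T_+^*\|\le\e^2$, where $\e>0$. Then there are orthogonal projections
$P_-$ and $P_+=1-P_-$ such that $\|T_-P_+\|\le\e$ and $\|T_+P_-\|\le\e$.
\end{lemma}

\begin{proof}
Let $P_-$ be the spectral projection of $T_-^*T_-$ for the interval
$]\e^2,\infty[$. Then $\|T_-P_+\|\le\e$, and $\e\|P_-u\|\le\|T_-u\|$ for all
$u$. Hence $\e\|P_-T_+^*\|\le\|T_-T_+^*\|\le\e^2$.
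\end{proof}

\begin{proof}[Proof of Theorem \ref{bilin}]
Write $\|F\|_S=\int_S\|F(\cdot,t)\|_{L^2(\R^2)}\,dt$, and for $N>0$ let
\[
 A(N)=\sup\big\{\|\B(f,g)\|_S:\ |S|\le N,\ \|f\|_2\le1,\ \|g\|_2\le1\big\}.
\]
By \eqref{L2}, $A(N)\lesssim N^{1/2}$. We claim that
\begin{equation}\label{recursion}
 A(N)\le A(N/2)+A(10^{-4}N)+CN^{1/4}.
\end{equation}
To prove this we may take $|S|=N$ and $\|f\|_2=\|g\|_2=1$. Cut $S$ at two points
into consecutive parts $S_-,S_0,S_+$ with $|S_0|=10^{-4}N$ and
$|S_-|=|S_+|\le N/2$. Then $\dist(S_-,S_+)\ge10^{-4}N$. By \eqref{TT}, Lemma
\ref{split} applies to $T_\pm=T_{g,S_\pm}$ with $\e\sim N^{-1/4}$. It gives an
orthogonal decomposition $f=f_-+f_+$ with
\[
 \|\one_{S_\pm}\B(f_\mp,g)\|_{L^2(\R^3)}\lesssim N^{-1/4}.
\]
With $f_\pm$ now fixed, apply the lemma again, to the two operators
$\one_{S_\pm}\B(f_\pm,\cdot)$. This gives an orthogonal decomposition
$g=g_-+g_+$ with
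\[
 \|\one_{S_\pm}\B(f_\pm,g_\mp)\|_{L^2(\R^3)}\lesssim N^{-1/4}.
\]
Since $\B(f,g)=\B(f_\pm,g_\pm)+\B(f_\pm,g_\mp)+\B(f_\mp,g)$, the Cauchy--Schwarz
inequality in $t$ yields
\[
 \|\B(f,g)\|_{S_\pm}\le A(N/2)\|f_\pm\|_2\|g_\pm\|_2+CN^{1/2}N^{-1/4}.
\]
By orthogonality, $\|f_-\|_2\|g_-\|_2+\|f_+\|_2\|g_+\|_2\le1$. Also
$\|\B(f,g)\|_{S_0}\le A(10^{-4}N)$. Adding the three contributions proves
\eqref{recursion}.

For any $N_0$, the number $K=\sup_{0<N\le N_0}N^{-1/4}A(N)$ is finite, and
\eqref{recursion} gives $K\le(2^{-1/4}+10^{-1})K+C$. As
$2^{-1/4}+10^{-1}<1$, we conclude that
\[
 A(N)\lesssim N^{1/4}\qquad\text{for all }N>0 .
\]

Finally, let $\|f\|_2=\|g\|_2=1$ and $\varphi(t)=\|\B(f,g)(\cdot,t)\|_2$. By
\eqref{L2}, $\|\varphi\|_2\lesssim1$. For $\lambda>0$, the set
$S=\{\varphi>\lambda\}$ thus has finite measure, and
$\lambda|S|\lesssim|S|^{1/4}$, that is, $|S|\lesssim\lambda^{-4/3}$. It follows
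that $\int\varphi^r\,dt\lesssim1$ for $4/3<r\le2$. Moreover,
$\|\B(f,g)(\cdot,t)\|_1\le1$ for every $t$, by Plancherel's theorem. So
H\"older's inequality in $x$ gives
\[
 \|\B(f,g)\|_q^q\le\int\|\B(f,g)(\cdot,t)\|_1^{2-q}\,\varphi(t)^{2q-2}\,dt
 \le\int\varphi(t)^{2q-2}\,dt\lesssim1,
\]
because $4/3<2q-2\le2$.
\end{proof}

\section{Scaling}\label{scaling}

We return to the phase \eqref{model}. From now on $5/3<q<\infty$ and
\[
 \mu=\min\{1/q,1/q'\}.
\]
A pair $\theta=(\theta_1,\theta_2)$ will be called \emph{admissible} if
\[
 \theta_1+\theta_2=1/q\qquad\text{and}\qquad\theta_1,\theta_2\le\mu .
\]
For dyadic intervals $I,I'$ of the same length $d$, write $I\approx I'$ if they
are not adjacent but their parents are. Their distance is then $d$ or $2d$. For
dyadic rectangles $\tau=I_1\times I_2$ and $\tau'=I_1'\times I_2'$ in $Q$, write
$\tau\approx\tau'$ if $I_i\approx I_i'$ for both $i$.

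\begin{corollary}\label{scaled}
Let $\tau\approx\tau'$ have side lengths $d_1,d_2$, and suppose that
$\psi_i''\sim\kappa_i$ on the convex hull of $I_i\cup I_i'$, for some constants
$\kappa_i>0$. If $\theta$ is admissible and $f,g$ are supported in $\tau,\tau'$
respectively, then
\[
 \|Ef\,Eg\|_q\lesssim|\tau|^{1/q'}(\kappa_1d_1^2)^{-\theta_1}
 (\kappa_2d_2^2)^{-\theta_2}\|f\|_2\|g\|_2 .
\]
\end{corollary}

\begin{proof}
In the setting of Section \ref{bilinear} we have
\begin{equation}\label{allq}
 \|\B(f,g)\|_q\lesssim L^{1/q'-\mu}\|f\|_2\|g\|_2 .
\end{equation}
For $q\le2$ this is Theorem \ref{bilin}. For $q>2$ it follows from \eqref{L2}
and the trivial bound $\|\B(f,g)\|_\infty\lesssim L\|f\|_2\|g\|_2$.

Put $a_i=\kappa_id_i^2$. By symmetry we may assume $L=a_2/a_1\ge1$. Let $c_i$ be
the midpoint of the gap between $I_i$ and $I_i'$, and substitute
$\xi_i=c_i+\ell_i\eta_i$, where $\ell_i=\pm d_i/(6L_i)$. For the right choice of
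sign, $I_i'$ goes into $[3L_i,12L_i]$ and $I_i$ into $[-12L_i,-3L_i]$. The
transformed functions $\tilde f$ and $\tilde g$ are thus supported where $b_U=1$
and $b_V=1$, respectively. The functions
\[
 \tilde\psi_i(\eta_i)=a_1^{-1}
 \big(\psi_i(c_i+\ell_i\eta_i)-\ell_i\eta_i\psi_i'(c_i)\big)
\]
satisfy $\tilde\psi_i'(0)=0$, and $\tilde\psi_i''\sim a_i/(a_1L_i^2)=1/L_i$ on
the image of the convex hull. We continue them beyond that interval by quadratic
polynomials, so that the General Assumptions hold.

Let $J=|\ell_1\ell_2|\sim|\tau|/L$. Then
$|Ef\,Eg|=J^2|\B(\tilde f,\tilde g)\circ Y|$, where $Y$ is a linear map of
$\R^3$ with $|\det Y|=Ja_1$. Also
$\|\tilde f\|_2\|\tilde g\|_2=J^{-1}\|f\|_2\|g\|_2$. By \eqref{allq}, the
desired estimate holds with the constant
\[
 J^{1/q'}a_1^{-1/q}L^{1/q'-\mu}\sim|\tau|^{1/q'}a_1^{-1/q}L^{-\mu}
 \le|\tau|^{1/q'}a_1^{-1/q}L^{-\theta_2}
 =|\tau|^{1/q'}a_1^{-\theta_1}a_2^{-\theta_2}.\qedhere
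\]
\end{proof}

\section{From bilinear to linear estimates}\label{linear}

Throughout this section we assume \eqref{hyp} and take $q=p/2$. Put
\[
 D_r=2-\frac1q-\frac2r,\qquad \nu_r=\Big(1-\mu-\frac2r\Big)_+,
\]
so that
\begin{equation}\label{Dnu}
 D_r-\nu_r=\min\{D_r,\ 1/q'+\mu\}.
\end{equation}
The second condition in \eqref{hyp} says that $D_s\ge h/q$, and the third that
$D_s/\bar m>2/q-1$. Since $D_s>0$ and $(2/q-1)_+=1/q-\mu$, we obtain
\begin{equation}\label{dictionary}
 \frac{D_s}{m_1}+\frac{D_s}{m_2}\ge\frac1q,\qquad
 \frac{D_s}{m_i}+\mu>\frac1q\quad(i=1,2),\qquad 2\mu>\frac1q .
\end{equation}
The last inequality holds because $q>3/2$. The first is an equality exactly on
the critical line.

\subsection{Dyadic decomposition}

We first cut $]0,1[$ into dyadic intervals on which $\psi_i''$ is comparable to
a constant.
\begin{itemize}
\item If $m_i>2$, we use the intervals $]2^{-k_i},2^{1-k_i}[$ with $k_i\ge1$.
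\item If $m_i=2$, we keep the whole interval, and $k_i$ takes only the value $0$.
\end{itemize}
In both cases the interval has length $2^{-k_i}$, and
$\psi_i''\sim2^{-k_i(m_i-2)}$ on it. Let $Q_k$, $k=(k_1,k_2)$, be the product of
these intervals.

Write $f_\tau=f\one_\tau$. For $l=(l_1,l_2)$ with integers $l_i\ge2$, let
\[
 B_{k,l}=\sum_{\tau\approx\tau'}Ef_\tau\,Ef_{\tau'},
\]
where $\tau,\tau'$ range over the $2^{l_1+l_2}$ dyadic rectangles in $Q_k$ with
side lengths $d_i=2^{-k_i-l_i}$. As $l$ varies, the sets $\tau\times\tau'$ with
$\tau\approx\tau'$ tile $Q_k\times Q_k$ up to a null set. Hence
$(Ef_{Q_k})^2=\sum_lB_{k,l}$, and
\begin{equation}\label{triangle}
 \|Ef\|_p\le\sum_k\|(Ef_{Q_k})^2\|_q^{1/2}\le\sum_{k,l}\|B_{k,l}\|_q^{1/2}.
\end{equation}

\begin{lemma}\label{block}
If $2\le r\le\infty$ and $\theta$ is admissible, then
\[
 \|B_{k,l}\|_q\lesssim\|f\|_r^2\prod_{i=1,2}
 2^{-k_i(D_r-m_i\theta_i)}\,2^{-l_i(D_r-\nu_r-2\theta_i)} .
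\]
\end{lemma}

\begin{proof}
Let $q_*=\min\{q,q'\}$, so that $1/q_*=1-\mu$. We first recall why
\begin{equation}\label{orth}
 \|B_{k,l}\|_q\lesssim
 \Big(\sum_{\tau\approx\tau'}\|Ef_\tau\,Ef_{\tau'}\|_q^{q_*}\Big)^{1/q_*}.
\end{equation}
Each $\tau$ has at most nine partners $\tau'$. If $c_\tau$ is the centre of
$\tau$, the Fourier transform in $x$ of $Ef_\tau Ef_{\tau'}$ is supported in
$2c_\tau+\prod_i[-4d_i,4d_i]$. Let $\Pi_\tau$ be the Fourier multiplier in $x$
given by a fixed bump function, translated and dilated so as to equal $1$ on
this rectangle. These bumps have bounded overlap. Therefore the map
$(F_\tau)\mapsto\sum_\tau\Pi_\tau F_\tau$ is bounded from $\ell^2(L^2)$ to
$L^2$. It is also bounded from $\ell^1(L^1)$ to $L^1$ and from
$\ell^1(L^\infty)$ to $L^\infty$. Interpolation gives \eqref{orth}.

Now apply Corollary \ref{scaled}, with $\kappa_id_i^2=2^{-m_ik_i-2l_i}$, and the
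inequality $\|f_\tau\|_2\le|\tau|^{1/2-1/r}\|f_\tau\|_r$. We get
\[
 \|B_{k,l}\|_q\lesssim\prod_i2^{-(k_i+l_i)D_r+(m_ik_i+2l_i)\theta_i}\
 \Big(\sum_\tau\|f_\tau\|_r^{2q_*}\Big)^{1/q_*}.
\]
The sequence $(\|f_\tau\|_r^2)_\tau$ has $2^{l_1+l_2}$ terms, and its
$\ell^{r/2}$ norm is at most $\|f\|_r^2$. So its $\ell^{q_*}$ norm is at most
$2^{(l_1+l_2)\nu_r}\|f\|_r^2$.
\end{proof}

\subsection{Summation off the critical line}

\begin{proposition}\label{off}
If $1/s'>(h+1)/p$ and $2\le s\le\infty$, then $\|Ef\|_p\lesssim\|f\|_s$.
\end{proposition}

\begin{proof}
All the inequalities in \eqref{dictionary} are strict, so
$\sum_i\min\{\mu,D_s/m_i\}>1/q$. Hence there is an admissible $\theta$ with
$\theta_i<\min\{\mu,D_s/m_i\}$ for both $i$. Then $D_s-m_i\theta_i>0$. By
\eqref{Dnu} and $m_i\ge2$, also
\[
 D_s-\nu_s-2\theta_i\ge\min\{D_s,2\mu\}-2\theta_i>0 .
\]
Thus Lemma \ref{block}, with $r=s$, bounds \eqref{triangle} by $\|f\|_s$ times a
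product of convergent geometric series.
\end{proof}

\subsection{Summation on the critical line}

\begin{proposition}\label{on}
If $1/s'=(h+1)/p$ and $2<s<\infty$, then $\|Ef\|_p\lesssim|\Omega|^{1/s}$
whenever $\Omega\subset Q$ and $|f|\le\one_\Omega$.
\end{proposition}

\begin{proof}
We may assume $|\Omega|>0$. For small $\e=(\e_1,\e_2)\in\R^2$, define $r$ and
$\theta$ by
\[
 \frac1r=\frac1s-\frac h2\Big(\frac{\e_1}{m_1}+\frac{\e_2}{m_2}\Big),\qquad
 m_i\theta_i=D_r-\e_i .
\]
Since $D_s=h/q$, we have $\theta_1+\theta_2=1/q$. At $\e=0$, \eqref{dictionary}
gives
\[
 0<\theta_i=\frac{D_s}{m_i}=\frac1q-\frac{D_s}{m_{3-i}}<\mu\le\frac1{q'} .
\]
We can therefore fix $\e_0>0$ so small that, for each of the four choices
$\e=(\pm\e_0,\pm\e_0)$,
\[
 2<r<\infty,\qquad 0<\theta_i<\mu,\qquad 1/q'+\mu-2\theta_i-\e_i>0 .
\]
Put $j=k+l$. By \eqref{Dnu}, Lemma \ref{block} takes the form
\[
 \|B_{k,l}\|_q\lesssim|\Omega|^{2/r}\prod_i2^{-j_i\e_i-l_ic_i},\qquad
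 c_i=\min\{(m_i-2)\theta_i,\ 1/q'+\mu-2\theta_i-\e_i\}.
\]
If $m_i>2$, then $c_i>0$. If $m_i=2$, then $c_i=0$, but $l_i=j_i$ is determined
by $j$. So for each fixed $j$,
\[
 \sum_{k+l=j}\|B_{k,l}\|_q^{1/2}\lesssim|\Omega|^{1/r}\,2^{-(j_1\e_1+j_2\e_2)/2}
 =|\Omega|^{1/s}\prod_i\big(2^{j_i}|\Omega|^{h/m_i}\big)^{-\e_i/2}.
\]
Choose $\e_i=\e_0$ if $2^{j_i}|\Omega|^{h/m_i}\ge1$, and $\e_i=-\e_0$ otherwise.
The sum over $j\in\Z^2$ of the last product is then bounded independently of
$\Omega$, and \eqref{triangle} completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $(s,p)$ is on the critical line. There, \eqref{hyp} is
equivalent to
\[
 p>p_*:=\max\{10/3,\ h+1,\ 4-2h/\bar m\}.
\]
Since $h\ge1$, we have $p_*<2(h+1)$. Choose $p_1$ with
$p_*<p_1<\min\{p,2(h+1)\}$, and define $s_1$ by $1/s_1'=(h+1)/p_1$. Then
$2<s_1<\infty$, so $E$ is of restricted weak type $(s_1,p_1)$ by Proposition
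\ref{on}. It is also bounded from $L^1$ to $L^\infty$.

By the Marcinkiewicz theorem for Lorentz spaces \cite[Theorem 1.4.19]{Gra}, a
linear operator with these two properties maps $L^{s,\rho}$ boundedly to
$L^{p,\rho}$, for all $1\le\rho\le\infty$, whenever $(1/s,1/p)$ lies on the open
segment joining $(1/s_1,1/p_1)$ to $(1,0)$. Our point lies on this segment. If
$s\le p$, take $\rho=s$ and use $L^{p,s}\subset L^p$ to get the strong type
estimate.

Now suppose that $1/s'>(h+1)/p$. For $s\ge2$, the strong type estimate is
Proposition \ref{off}. If $s<2$, then $p>2(h+1)>p_*$, and the exponent $s_c$
given by $1/s_c'=(h+1)/p$ satisfies $s_c<s<p$. By the critical case, $E$ maps
$L^s(Q)\subset L^{s_c}(Q)$ boundedly to $L^p$.

Finally, off the critical line all the inequalities in \eqref{hyp} are strict.
They therefore also hold for $(\tilde s,p_-)$ and $(\tilde s,p_+)$, with
suitable $\tilde s<s$ and $p_-<p<p_+$. The Lorentz space estimates follow from
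the strong type estimates for these two pairs and the embeddings
$L^{s,\rho}(Q)\subset L^{\tilde s}(Q)$ and
$L^{p_-}\cap L^{p_+}\subset L^{p,\rho}$.
\end{proof}

\end{document}
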